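# Over-the-Air Input Coding for Wireless Distributed Matrix Multiplication: Simultaneously Optimal Upload, Computation, and Download

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $M$ users that offload the product of their data with a network-side matrix to $K$ edge nodes (ENs) over a wireless uplink and downlink. Each EN stores a fraction $\mu$ of the matrix, and the results must be returned by whichever $q$ ENs finish first. Known policies replicate the inputs and trade upload, computation, and download latencies against one another. This paper shows that the trade-off can be removed by letting the ENs decode linear combinations of different users' inputs. For data over a large prime field, at high signal-to-noise ratio and for $q$ a multiple of $M$, the three latencies attain their individual lower bounds simultaneously if and only if $q\mu\ge M$. Every user then uploads and downloads as fast as if it were alone, and the $q$ ENs do no redundant work. Below this threshold, for integer $1/\mu$ dividing $q$, the policy attains the minimum computation time and the minimum upload time compatible with it, and its download time is within a factor 2 of optimal. In large networks its end-to-end latency stays bounded, whereas that of every policy with uncoded inputs grows at least logarithmically.

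**Index Terms:** Matrix multiplication, straggler, edge computing, compute-and-forward, interference neutralization.

## I. Introduction

**Motivation and scope:** In mobile edge computing (MEC), users send data to nearby edge nodes (ENs), which process it and return the results. A basic task of this kind is to multiply user vectors by a large matrix $\mathbf A$ held by the network. Three delays add up: an upload over an interfering channel, a computation on servers that may straggle, and a download over a second interfering channel.

Li, Tao, Zhang, and Simeone [1] asked for the smallest achievable triplet of these latencies. Their policy sends every input to several ENs. This protects against stragglers and enables downlink cooperation, but it lengthens the upload and multiplies the work. We show that these costs can be avoided altogether, and we identify the storage at which this becomes possible.

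**Background and related works:** Coding the rows of $\mathbf A$ against stragglers goes back to [2]. It was combined with downlink cooperation in [3], and the upload cost of replication was studied in [4]. Reference [1] treats all three phases jointly. Later work added rateless codes [5] and privacy [6]. In these works each computed product concerns a single user.

The closest earlier scheme is that of Li, Maddah-Ali, and Avestimehr [7]. Their ENs compute on sums of different users' inputs and minimize the computation and download loads together. The method comes from aligned interference neutralization [8] and aligned network diagonalization [9]. In [7] every EN stores all of $\mathbf A$, there are no stragglers, the coded inputs are supplied at no cost, and the number of inputs per user tends to infinity. Partial storage is left to future work. For $\mu=1/\ell$, one could run [7] on $\ell$ disjoint clusters of ENs. That needs $M$ finished ENs in every cluster, and hence $K-K/\ell+M$ finished ENs in the worst case. Our scheme works with any $M\ell$.

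We use several other known ideas. The uplink is a form of compute-and-forward [10] with the monomial signal alignment of [9], [11]. Re-evaluating a polynomial at a point adapted to the second hop is the idea of [9]. Interference that is not neutralized is aligned as in X networks [12]. Coding both factors of a product is standard in wired coded computing [13], [14].

**Overview and main contributions:** We allow coded inputs in the problem of [1] and obtain the following results.

- We give a policy whose upload, computation, and download times are all minimal when $q\mu\ge M$ and $M$ divides $q$. Its main ingredient is a way for any $q$ ENs to invert the storage code and the input code together over the air. One input vector per user suffices.
- We prove a converse that allows unequal loads and nonlinear processing of the inputs. It shows that the threshold $q\mu\ge M$ is necessary.
- Below the threshold, we obtain exact upload–compute optimality when $1/\mu$ is an integer dividing $q$. For all $M,K,\mu$, we come within a factor 3 of every policy with linearly coded inputs.
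- We show that uncoded inputs lose an unbounded factor in end-to-end latency.

Section II formulates the problem, Section III states the results, and Section IV gives the scheme. Section V contains numerical examples and Section VI concludes. The converse is proved in the Appendix.

*Notations:* $[a]=\{1,\dots,a\}$, $H_a=\sum_{j=1}^a1/j$, and $H_0=0$. Entropy is written $\mathsf H(\cdot)$ and logarithms are to base 2. A polynomial is *multilinear* if it has degree at most one in each variable. The terms $o(1)$ and $O(\cdot)$ refer to the field size $p\to\infty$ with all other parameters fixed.

## II. Problem Formulation

### A. MEC Network Model

There are $M$ users and $K$ ENs, each with one antenna and average power $P$. The uplink and downlink are

$$Y^{\rm u}_k(t)=\sum_{i}h^{\rm u}_{ki}(t)X^{\rm u}_i(t)+Z^{\rm u}_k(t),\qquad Y^{\rm d}_i(t)=\sum_{k}h^{\rm d}_{ik}(t)X^{\rm d}_k(t)+Z^{\rm d}_i(t),$$

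with independent $\mathcal{CN}(0,1)$ noise. The gains are i.i.d. over links and time, with a density on $\mathbb C$ and a finite second moment. All nodes learn this channel state information (CSI) causally.

Let $p$ be a prime and $B=\log p$. The network holds $\mathbf A\in\mathbb F_p^{m\times n}$. User $i$ holds $N$ input vectors, the columns of $\mathbf U_i\in\mathbb F_p^{n\times N}$, and wants $\mathbf A\mathbf U_i$. The matrices $\mathbf A$ and $\mathbf U=[\mathbf U_1,\dots,\mathbf U_M]$ are independent and uniform. EN $k$ stores $\mathbf A_k=\mathbf E_k\mathbf A$, where $\mathbf E_k$ has at most $\mu m$ rows and $\mu\in[1/K,1]$. To avoid rounding, $m$ ranges over multiples of $K!$.

Reference [1] uses $\mathbb F_{2^B}$. Its scheme and our converse do not depend on the characteristic, but our scheme does use the prime field.

### B. Task Offloading Procedure

*1) Input Uploading:* User $i$ sends $T^{\rm u}$ symbols that depend on $\mathbf U_i$ and the CSI. EN $k$ maps its received sequence and the CSI to a matrix $\widetilde{\mathbf U}_k$ over $\mathbb F_p$ with $n$ rows. This map is arbitrary. A policy is *linear* if $\widetilde{\mathbf U}_k=\mathbf U\mathbf F_k$ for all $k$, with probability $1-o(1)$, for prescribed matrices $\mathbf F_k$. It is *uncoded* if, in addition, the columns of each $\mathbf F_k$ are unit vectors. The task assignments of [1] are uncoded.

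*2) Edge Computing:* EN $k$ computes a prescribed set of $\lambda_kNm$ entries of $\mathbf A_k\widetilde{\mathbf U}_k$. We call $\lambda_k$ its *load*. This takes time $\lambda_kNm\,\omega_k$, where the $\omega_k$ are i.i.d. exponential with mean $1/\eta$. The phase ends at the time $T^{\rm c}$ when $q$ ENs have finished. Their set is $\mathcal K_q$, and $q$ is the *recovery order*.

*3) Output Downloading:* Each EN in $\mathcal K_q$ sends $T^{\rm d}$ symbols that depend on its computed entries, its uplink signal, $\mathcal K_q$, and the CSI. User $i$ estimates $\mathbf A\mathbf U_i$ from its received sequence, $\mathbf U_i$, $\mathcal K_q$, and the CSI. Let $\mathrm P_{\rm e}$ be the probability that some user errs, maximized over the $q$-subsets $\mathcal K_q\subseteq[K]$.

### C. Performance Metric

We use the normalized uploading, computation, and downloading times (NULT, NCT, NDLT) of [1], with both dimensions of $\mathbf A$ large.

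**Definition 1.** A triplet $(\tau^{\rm u},\tau^{\rm c},\tau^{\rm d})$ is *achievable with recovery order $q$* if the following holds. For every $\epsilon>0$ and all sufficiently large $P,m,n$, there are policies indexed by $p$ with $\mathrm P_{\rm e}\to0$ and, for large $p$,

$$\frac{T^{\rm u}}{NnB/\log P}\le\tau^{\rm u}+\epsilon,\qquad \frac{\mathbb E[T^{\rm c}]}{Nm/\eta}\le\tau^{\rm c}+\epsilon,\qquad \frac{T^{\rm d}}{NmB/\log P}\le\tau^{\rm d}+\epsilon .$$

**Definition 2.** For weights $\delta_c,\delta_d>0$, the *end-to-end execution time* is $\tau^{\rm u}+\delta_c\tau^{\rm c}+\delta_d\tau^{\rm d}$. Its infimum over all $q$ and all achievable triplets is $\tau^*$.

Throughout, put

$$\tau^{\rm c}_q=\frac Mq\,(H_K-H_{K-q}).\tag{1}$$

This is $M$ times the average of $1/K,\dots,1/(K-q+1)$. It therefore increases with $q$ and lies between $M/K$ and $M/(K-q+1)$.

## III. Main Results

### A. Key Ideas

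Take $\mu=1/\ell$ and $q=M\ell$. Split $\mathbf A$ into row blocks $\mathbf A^{(1)},\dots,\mathbf A^{(\ell)}$, and let EN $k$ store $\sum_ak^{a-1}\mathbf A^{(a)}$. For the moment, treat the input of user $j$ as a polynomial $\mathbf u_j(S)$ in an array of indeterminates $S=(S_{kj})$.

If every user sends the value of its polynomial at the current uplink matrix, EN $k$ observes values of $\sum_jS_{kj}\mathbf u_j(S)$. One upload thus gives all $K$ ENs different coded inputs. After computing, EN $k$ holds $\sum_{j,a}k^{a-1}S_{kj}\,\mathbf A^{(a)}\mathbf u_j(S)$.

In each downlink slot, the finished ENs draw common random numbers $\zeta_{ja}$. They evaluate their results at a point $\sigma$ satisfying

$$\sum_{k\in\mathcal K_q}k^{a-1}h^{\rm d}_{ik}\,\sigma_{kj}=\zeta_{ja}\mathbf 1\{i=j\}.$$

User $i$ then receives $\sum_a\zeta_{ia}\mathbf A^{(a)}\mathbf u_i(\sigma)$, with no interference. It can separate its $\ell$ polynomials provided that $(\sigma,\zeta)$ satisfies no algebraic relation. This holds because the equations are symmetric in the channel and $\sigma$ (Lemma 3).

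Finally, we build the polynomials from the digits of single field elements. The resulting carries have negligible entropy and are removed with a short hash.

### B. Bounds

**Theorem 1** (Inner bound). *Let $\ell\ge1/\mu$ and $g\in[M]$ be integers with $q=\ell g\le K$ and $g\mid MN$. Then linear policies with recovery order $q$ achieve*

$$(\tau^{\rm u},\tau^{\rm c},\tau^{\rm d})=\Big(\frac Mg,\ \tau^{\rm c}_q,\ 1+\frac{M-g}{q}\Big).\tag{2}$$

The proof is given in Section IV.

**Theorem 2** (Converse). *If a triplet is achievable with recovery order $q$, then $q\mu\ge1$ and*

$$\tau^{\rm u}\ge\max\Big\{1,\frac Mq\Big\},\qquad\tau^{\rm c}\ge\tau^{\rm c}_q,\qquad\tau^{\rm d}\ge\max\Big\{1,\frac Mq\Big\}.\tag{3}$$

*If $\tau^{\rm c}=\tau^{\rm c}_q$, or if the policies are linear, then also*

$$\tau^{\rm u}\ge\frac{M}{q\mu}.\tag{4}$$

*If the policies are uncoded, then*

$$\tau^{\rm u}\ge\frac{M(K-q+1)}K.\tag{5}$$

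The proof is given in the Appendix.

### C. Optimality

**Theorem 3** (Optimality).

*(a) Let $q\le K$ be a multiple of $M$. The triplet $(1,\tau^{\rm c}_q,1)$ is achievable with recovery order $q$ if and only if $q\mu\ge M$. In that case, for every $N\ge1$, the triplets achievable with recovery order $q$ are exactly those with*

$$\tau^{\rm u}\ge1,\qquad\tau^{\rm c}\ge\frac Mq(H_K-H_{K-q}),\qquad\tau^{\rm d}\ge1 .$$

*(b) Let $\mu=1/\ell$ in Theorem 1, and compare policies with recovery order $q=\ell g$. Then (2) has the minimum NCT. Its NULT is minimum among all policies with that NCT, and also among all linear policies. Its NDLT is at most $2-\mu$ times the minimum.*

*(c) Let $M,K,\mu$ be arbitrary and $M!\mid N$. For every triplet achievable by linear policies, Theorem 1 gives a triplet with no larger NCT and with at most three times the NULT and the NDLT.*

*Proof.* (a) If $q\mu\ge M$, use Theorem 1 with $g=M$ and $\ell=q/M$, together with (3). Necessity follows from (4).

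(b) Here $M/g=M/(q\mu)$, and $1+M/q-\mu\le(2-\mu)\max\{1,M/q\}$. Apply Theorem 2.

(c) Let the given triplet have recovery order $q$. Put $\ell=\lceil1/\mu\rceil\le q$ and $g=\min\{M,\lfloor q/\ell\rfloor\}$. Then $\tau^{\rm c}_{\ell g}\le\tau^{\rm c}_q$. If $g=M$, both communication times in (2) equal 1 and we are done.

Otherwise $q\le(g+1)\ell-1$. If $\ell=1$, then $q\mu=g$. If $\ell\ge2$, then $\mu<1/(\ell-1)$, so $q\mu<g+1+g/(\ell-1)\le3g$. In both cases $M/g\le3M/(q\mu)$. Also $q<2\ell g$, so the NDLT is less than $1+2M/q\le3\max\{1,M/q\}$. ∎

**Corollary 1.** *If $q_0=M\lceil1/\mu\rceil\le K$, then*

$$1+\delta_d+\delta_c\frac MK\ \le\ \tau^*\ \le\ 1+\delta_d+\delta_c\frac M{K-q_0+1}.$$

*In contrast, uncoded policies with any recovery order have $\tau^{\rm u}+\tau^{\rm c}\ge\frac MK(1+H_K)$.*

*Proof.* The first claim follows from (3), Theorem 3(a), and the bounds after (1). For the second, add (5) to $\tau^{\rm c}\ge\frac MK(H_K-H_{K-q})$ and use $H_{K-q}\le K-q$. ∎

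For example, fix $\mu$, take $K=2q_0$, and let $M$ grow. Then $\tau^*$ is bounded, while every uncoded policy needs time $\Omega(\log K)$.

### D. Special Cases

For $\mu=1$ and $M!\mid N$, the entire latency region is determined. A triplet is achievable if and only if it is componentwise at least $(M/q,\tau^{\rm c}_q,M/q)$ for some $q\le\min\{M,K\}$. At $q=M=K$, the computation and download loads are those of [7].

For $\mu=1/\ell$ and $K\ge M\ell$, a linear policy with $\tau^{\rm u}=1$ must have $q\ge M\ell$ by (4). The compute–download region of such policies is therefore exactly $\{\tau^{\rm c}\ge\tau^{\rm c}_{M\ell},\ \tau^{\rm d}\ge1\}$.

For $g=1$ and $\mu=1/q$, no inputs are mixed, and (2) is the triplet of [1] with every input sent to every EN.

## IV. Achievable Scheme

We first show how a polynomial identity over $\mathbb C$ yields reliable computation over $\mathbb F_p$. We then apply this to both links.

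### A. Linear Computation over the Air

Enumerate the $\nu=KM$ indeterminates $S_{kj}$ as $S_1,\dots,S_\nu$. Fix integers $L\ge3$ and $Q\ge2$, and let $\Gamma=\{0,\dots,L-1\}^\nu$. Let $D$ be the least integer with $Q^{2D|\Gamma|}\ge p$, and put

$$W=Q^{2D},\qquad\gamma_v=W^{L^{v-1}}\quad(v\in[\nu]).$$

We write $\gamma_{kj}$ for the value attached to $S_{kj}$. Note that

$$p\le W^{|\Gamma|}=O(p),\qquad D|\Gamma|=(1+o(1))\frac{B}{2\log Q}.\tag{6}$$

As $e$ runs over $\Gamma$, the monomial $\gamma^e$ runs over $1,W,\dots,W^{|\Gamma|-1}$. Hence each $x\in\mathbb F_p=\{0,\dots,p-1\}$ has a unique expansion

$$x=\sum_{e\in\Gamma}\sum_{d=0}^{D-1}(x'_{e,d}+Qx''_{e,d})\,Q^{2d}\gamma^e$$

with digits in $\{0,\dots,Q-1\}$. Define

$$\varphi_d(x)=\sum_{e\in\Gamma}\big(x'_{e,d}+\sqrt{-1}\,x''_{e,d}\big)S^e,\qquad\varphi=(\varphi_0,\dots,\varphi_{D-1}).$$

On vectors, $\varphi$ acts entrywise. The next lemma says that $\varphi$ is nearly linear.

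**Lemma 1.** *Let $\mathbf f=(f_1,\dots,f_s)$ be multilinear integer polynomials, and let $C-1$ be the sum of the absolute values of their coefficients. As $\mathbf w$ ranges over $\mathbb F_p^s$, the defect*

$$\varphi\big(\mathbf f(\gamma)\mathbf w \bmod p\big)-\sum_af_a(S)\varphi(w_a)$$

*takes at most $p^{\,s\nu/L+\log(2C)/\log Q+o(1)}$ values.*

*Proof.* Write $w_a=w_a^\circ+w_a^\partial$, where $w_a^\partial$ contains the digits whose exponent $e$ has a coordinate equal to $L-1$. There are at most $\nu|\Gamma|/L$ such exponents. So $(w_a^\partial)_a$ takes at most $W^{s\nu|\Gamma|/L}=p^{s\nu/L+o(1)}$ values. Fix one of them.

It remains to count the values of $\varphi(\mathbf f(\gamma)\mathbf w\bmod p)-\sum_af_a(S)\varphi(w_a^\circ)$. By multilinearity, all its exponents lie in $\Gamma$. List the real and imaginary parts of its coefficients in digit order as $t_0,\dots,t_{I-1}$, where $I=2D|\Gamma|$. These are integers satisfying

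$$|t_j|\le C(Q-1),\qquad\sum_jt_jQ^j\equiv\sum_af_a(\gamma)w_a^\partial\pmod p .$$

The sum on the left is fixed modulo $p$ and has absolute value less than $CQ^I=O(p)$. It therefore takes $O(1)$ values. Given that sum, each partial sum $\sum_{j<i}t_jQ^j$ is fixed modulo $Q^i$ and has absolute value less than $CQ^i$, so it takes at most $2C$ values. The partial sums determine the $t_j$. This leaves $O((2C)^I)$ possibilities, and (6) completes the proof. ∎

Now consider either link, with transmitters $k$, receivers $i$, and gains $h_{ik}$. A *data block* consists of vectors $\mathbf w_b\in\mathbb F_p^s$, with $b$ in a fixed finite set. For each $b$, transmitter $k$ knows $z_{k,b}=\mathbf f_{k,b}(\gamma)\mathbf w_b$, and receiver $i$ wants $\mathbf y_{i,b}=\Phi_{i,b}(\gamma)\mathbf w_b$. The rows $\mathbf f_{k,b}$ and matrices $\Phi_{i,b}$ have multilinear integer polynomial entries. Let $\kappa$ be the largest number of field elements that one receiver wants per block.

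**Lemma 2.** *Suppose that the current gains and common randomness determine points $\sigma_b\in\mathbb C^\nu$, scalars $\beta_b$, and row vectors $\boldsymbol\alpha_{i,b}$, and that the following conditions hold.*

1. *Almost surely, $\beta_b\sum_kh_{ik}\mathbf f_{k,b}(\sigma_b)=\boldsymbol\alpha_{i,b}\Phi_{i,b}(\sigma_b)$ for all $i,b$.*
2. *For every $i$ and any fixed vectors $\boldsymbol\psi_b$ of complex polynomials, not all zero, $\sum_b\boldsymbol\alpha_{i,b}\boldsymbol\psi_b(\sigma_b)\ne0$ almost surely.*
3. *For every $L\ge3$, $Q\ge2$, and large $p$, each $\mathbf y_{i,b}$ is an $\mathbb F_p$-linear function of $(z_{k,b})_k$.*

*Fix $\epsilon>0$ and set $Q=\lceil P^{1/(2+2\epsilon)}\rceil$. There are integers $R,L_0$ such that, for each $L\ge L_0$ and all sufficiently large $P$, a batch of $R$ blocks can be delivered in at most*

$$(1+2\epsilon+o(1))\,\kappa RB/\log P$$

*channel uses. The error probability is $o(1)$, uniformly in the data.*

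*Proof.* The first stage confines each receiver's symbols to a short list. The second selects the correct member of the list.

*First stage.* Assign a *frame* of $\kappa|\Gamma|$ channel uses to each block and each $d\in\{0,\dots,D-1\}$. By (6), the $RD$ frames take at most $(1+\epsilon+o(1))\kappa RB/\log P$ uses. In each use, with fresh common randomness, transmitter $k$ sends

$$X_k=\sum_b\beta_b\,\varphi_d(z_{k,b})(\sigma_b).$$

If $\sum_b\sum_{e\in\Gamma}|\beta_b\sigma_b^e|$ exceeds a constant $\Delta$, all transmitters stay silent instead. Thus $|X_k|^2\le2\Delta^2Q^2\le P$ for large $P$.

Apply the definition of the defect to $z_{k,b}$, then condition 1, then the definition of the defect to the entries of $\mathbf y_{i,b}$. In a use that is not silent, this gives

$$Y_i=\sum_b\boldsymbol\alpha_{i,b}\,\varphi_d(\mathbf y_{i,b})(\sigma_b)+\xi_i+Z_i,\tag{7}$$

where $\xi_i$ is a known function of these defects.

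The first term of (7) is a random linear form in the at most $\kappa|\Gamma|$ coefficients of $(\varphi_d(\mathbf y_{i,b}))_b$. By condition 2, it vanishes on any given nonzero vector with probability zero. Each use therefore almost surely reduces the dimension of the common kernel, until that kernel is zero. So the matrix of a frame has full column rank almost surely.

Call a frame *good* for receiver $i$ if no use is silent, this matrix has least singular value at least $1/\Delta$, and the noise vector has norm at most $\Delta$. Choose $\Delta$ so that a frame fails to be good with probability at most $\delta=1/(16\kappa R)$. This choice does not depend on $P$ or $p$. Frames are independent and $D\to\infty$. Hence, with probability $1-o(1)$, all but $2\delta RD$ frames are good.

Receiver $i$ lists every value of its desired symbols that satisfies (7) for some possible defects and some noise under which all but $2\delta RD$ frames are good. The list contains the true value with probability $1-o(1)$. Its size is at most the product of the following factors.

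- By Lemma 1, the defects have at most $p^{c_1/L+c_1/\log Q+o(1)}$ values, where $c_1$ is independent of $L$ and $P$.
- The set of exceptional frames has at most $2^{RD}$ values.
- The digits in those frames have at most $Q^{2\kappa|\Gamma|\cdot2\delta RD}=p^{1/8+o(1)}$ values.
- Given the defects, two candidates in a good frame are within distance $2\Delta^2$. The digits in the good frames therefore have at most $(2\Delta^2+1)^{2\kappa|\Gamma|RD}$ values.

The second and fourth factors together are at most $p^{c_2/\log Q+o(1)}$, with $c_2$ independent of $P$. For $L\ge8c_1$ and large $P$, the list thus has at most $\sqrt p$ members once $p$ is large.

*Second stage.* Draw a uniform $\boldsymbol\theta\in\mathbb F_p^R$, independent of the first stage. For each $b$, every transmitter sends every receiver the $\boldsymbol\theta$-weighted sum of its symbols $z_{k,b}$ over the $R$ blocks. Use time division and point-to-point codes of rate $\frac12\log P$, which is below the ergodic capacity for large $P$. This takes at most $c_3B/\log P$ uses, where $c_3$ depends only on the numbers of nodes and of indices $b$. We fix $R\ge c_3/(\epsilon\kappa)$ at the outset, before $L$, $\Delta$, and $P$.

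By condition 3, receiver $i$ obtains the same weighted sums of the $\mathbf y_{i,b}$. A wrong list member matches them with probability at most $1/p$. The error probability is thus at most $p^{-1/2}+o(1)$. ∎

### B. Task Assignment

List the $MN$ input vectors cyclically by user, in the order $1,\dots,M,1,\dots,M,\dots$. Cut the list into $G=MN/g$ consecutive groups of size $g$. Group $b$ then contains one vector $\mathbf u_{b,j}$ from each user $j$ in a set $\mathcal J_b$ of $g$ distinct users. Each user belongs to exactly $N$ groups.

Split $\mathbf A$ into $\ell$ equal row blocks. EN $k$ stores $\mathbf A_k$ and is assigned $\widetilde{\mathbf u}_{k,1},\dots,\widetilde{\mathbf u}_{k,G}$, where

$$\mathbf A_k=\sum_{a=1}^{\ell}k^{a-1}\mathbf A^{(a)},\qquad\widetilde{\mathbf u}_{k,b}=\sum_{j\in\mathcal J_b}\gamma_{kj}\mathbf u_{b,j}.\tag{8}$$

The matrix $\mathbf A_k$ has $m/\ell\le\mu m$ rows. We use the same $\epsilon$, $L$, and $Q$ in all of the finitely many applications of Lemma 2 below, so $\gamma$ is the same in all of them.

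### C. Input Uploading

The groups are uploaded one after another. For group $b$, a data block is one coordinate of $(\mathbf u_{b,j})_{j\in\mathcal J_b}$. User $j$ knows its own entry, and EN $k$ wants the combination given by the row $(S_{kj})_{j\in\mathcal J_b}$.

Take $\sigma=(h^{\rm u}_{kj})$ and $\alpha=\beta=1$. Conditions 1 and 3 of Lemma 2 are immediate, and condition 2 holds because the gains have a joint density. Here $\kappa=1$, and each group needs $\lceil n/R\rceil$ batches. Since $\epsilon$ is arbitrary, the NULT is $G/N=M/g$.

### D. Edge Computing

EN $k$ computes $\mathbf A_k\widetilde{\mathbf u}_{k,b}$ for all $b$. Its load is $G/(N\ell)=M/q$. The $q$-th smallest of the $\omega_k$ has mean $(H_K-H_{K-q})/\eta$, so the NCT is $\tau^{\rm c}_q$.

### E. Output Downloading

Fix any $\mathcal K_q$ and any set $\mathcal J$ of $g$ users. For $X\in\mathbb C^{\mathcal K_q\times\mathcal J}$, let $V(X)$ be the $q\times q$ matrix with entry $k^{a-1}X_{kj}$ in row $k$ and column $(j,a)\in\mathcal J\times[\ell]$. For $\zeta\in\mathbb C^{\mathcal J\times[\ell]}$, consider

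$$\sum_{k\in\mathcal K_q}k^{a-1}X_{ki}X'_{kj}=\zeta_{ja}\mathbf 1\{i=j\},\qquad i,j\in\mathcal J,\ a\in[\ell].\tag{9}$$

For each $j$, this is a linear system with matrix $V(X)^T$ in the $j$-th column of $X'$. If $V(X)$ is invertible, it has a unique solution $X'=\Psi(X,\zeta)$, which is rational in $(X,\zeta)$.

**Lemma 3.** *The polynomial $\det V(X)$ is nonzero. For every nonzero polynomial $\psi$, the rational function $\psi(\Psi(X,\zeta),\zeta)$ is nonzero.*

*Proof.* We first find one solution of (9) for which both $V(X)$ and $V(X')$ are invertible. The choice uses partial fractions, in the manner of cross-subspace alignment codes [15]. Let $v_k=\prod_{k'\in\mathcal K_q\setminus\{k\}}(k-k')^{-1}$ and

$$X_{kj}=(k+j)^{-\ell},\qquad X'_{kj}=v_k\prod_{j'\in\mathcal J\setminus\{j\}}(k+j')^{\ell}.$$

A null vector of $V(X)$ gives polynomials $\pi_j$ of degree less than $\ell$ such that $\sum_j\pi_j(x)/(x+j)^\ell$ vanishes at $q$ points. Over the common denominator, the numerator has degree less than $q$, so the function is zero. The terms have distinct poles, so every $\pi_j$ is zero. Thus $V(X)$ is invertible. So is $V(X')$, because $X'$ is obtained from $X$ by nonzero row scalings.

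For $i\ne j$, the left side of (9) equals $\sum_kv_k\pi(k)$ for a polynomial $\pi$ of degree at most $q-\ell-1$. By Lagrange interpolation, this sum is the coefficient of $x^{q-1}$ in $\pi$, which is zero. Hence (9) holds, with $\zeta$ defined by the equations for $i=j$.

Let $\mathcal O$ be the set of $(X,\zeta)$ for which both $V(X)$ and $V(\Psi(X,\zeta))$ are invertible. It is open, and we have just shown that it is nonempty. The system (9) is unchanged when $X$ and $X'$ are exchanged. Therefore $(X,\zeta)\mapsto(\Psi(X,\zeta),\zeta)$ maps $\mathcal O$ into itself and is its own inverse. Its image is all of $\mathcal O$, on which no nonzero polynomial vanishes identically. ∎

We now apply Lemma 2 to all groups at once. There is one data block for each of the $m/\ell$ row indices. In that block, $\mathbf w_b=(w_{b,j,a})_{j\in\mathcal J_b,a\in[\ell]}$ collects the corresponding entries of the vectors $\mathbf A^{(a)}\mathbf u_{b,j}$. By (8), EN $k\in\mathcal K_q$ knows $\mathbf f_{k,b}(\gamma)\mathbf w_b$, where

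$$\mathbf f_{k,b}(S)=(k^{a-1}S_{kj})_{j\in\mathcal J_b,\,a\in[\ell]}.$$

In each channel use, draw the scalars $\beta_b$ and arrays $\zeta_b$ with independent complex Gaussian entries. Let $X_b=(h^{\rm d}_{jk})_{k\in\mathcal K_q,j\in\mathcal J_b}$. Define $\sigma_b\in\mathbb C^{K\times M}$ to equal $\Psi(X_b,\zeta_b)$ on $\mathcal K_q\times\mathcal J_b$, and to equal $h^{\rm d}_{jk}$ in every other position $(k,j)$. The users' targets are as follows.

- If $i\in\mathcal J_b$, then $\Phi_{i,b}$ selects the $\ell$ desired entries $(w_{b,i,a})_a$, and $\boldsymbol\alpha_{i,b}=\beta_b(\zeta_{b,ia})_{a\in[\ell]}$.
- If $i\notin\mathcal J_b$, then $\Phi_{i,b}=\sum_{k\in\mathcal K_q}S_{ki}\mathbf f_{k,b}(S)$ and $\alpha_{i,b}=\beta_b$. This single row is multilinear because $i\notin\mathcal J_b$. It represents aligned interference, which the user decodes and discards.

*Condition 1* is (9) when $i\in\mathcal J_b$. When $i\notin\mathcal J_b$, it holds because $(\sigma_b)_{ki}=h^{\rm d}_{ik}$.

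*Condition 2.* We have $\sum_b\boldsymbol\alpha_{i,b}\boldsymbol\psi_b(\sigma_b)=\sum_b\beta_b\chi_b(\sigma_b,\zeta_b)$, where the polynomial $\chi_b$ is nonzero whenever $\boldsymbol\psi_b$ is. Expand a nonzero $\chi_b$ in the entries of $\sigma_b$ outside $\mathcal K_q\times\mathcal J_b$, and apply Lemma 3 to a nonzero coefficient. This shows that $\chi_b(\sigma_b,\zeta_b)$ is a nonzero rational function of the gains and $\zeta_b$, so it is nonzero almost surely. The $\beta_b$ are Gaussian and independent of these quantities, so the sum is also nonzero almost surely.

*Condition 3.* By Lemma 3, the determinant of the matrix with rows $\mathbf f_{k,b}(S)$, $k\in\mathcal K_q$, is a nonzero integer polynomial. It is multilinear, since $S_{kj}$ occurs only in row $k$. Its value at $\gamma$ is a combination of distinct powers of $W$ with fixed coefficients, not all zero. For large $p$ this is a nonzero integer. Since $L\ge3$, its size is

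$$O\big(W^{1+L+\dots+L^{\nu-1}}\big)=O\big(W^{|\Gamma|/2}\big)=O(\sqrt p).$$

It is therefore nonzero modulo $p$. Thus $\mathbf w_b$, and with it every $\mathbf y_{i,b}$, is a linear function of the ENs' symbols.

Each user decodes $\kappa=N\ell+G-N$ symbols per block, and there are $\lceil m/(\ell R)\rceil$ batches. The NDLT is

$$\frac{\kappa}{N\ell}=1+\frac{M/g-1}{\ell}=1+\frac{M-g}q.$$

The error probability, summed over both links, all batches, and all sets $\mathcal K_q$, tends to zero. The power constraints hold for every value of the common randomness. We may therefore fix a value for which this sum is at most its mean. This proves Theorem 1. ∎

## V. Numerical Examples and Discussion

Table I compares Theorem 1 with the four operating points quoted in [1, Sec. III-B] for $M=K=10$ and $\mu=3/5$. We take $\ell=2$, $g=q/2$, and $6\mid N$, so only half of $\mathbf A$ is stored at each EN. This network is below the threshold of Theorem 3(a), yet all three latencies improve at every point.

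**Table I.** Triplets $(\tau^{\rm u},\tau^{\rm c},\tau^{\rm d})$.

| $q$ | Policy of [1] | Theorem 1 |
|---|---|---|
| 4 | (9.1, 2.59, 3.51) | (5, 1.20, 3) |
| 6 | (6.4, 3.04, 3.62) | (3.33, 1.41, 2.17) |
| 8 | (9.1, 7.72, 2.14) | (2.5, 1.79, 1.75) |
| 10 | (6.4, 10.54, 2.44) | (2, 2.93, 1.5) |

For a network at the threshold, take $M=20$, $K=100$, $\mu=1/2$, and $q=40$. The optimal triplet is $(1,0.254,1)$. The policy of [1] must send each input to at least 62 ENs, which gives at best $\tau^{\rm u}=12.78$ and $\tau^{\rm c}\approx3.15$. By (5), no uncoded policy with this recovery order has $\tau^{\rm u}<12.2$.

These are asymptotic limits. The scheme needs perfect CSI, time-varying channels, and frames of length at least $L^{KM}$. As in [1], encoding and decoding are not counted in the computation time.

## VI. Conclusions

With coded inputs, the uplink creates the redundancy needed against stragglers and the downlink removes it. When $M\mid q$ and $q\mu\ge M$, neither step costs extra time, and upload, computation, and download are simultaneously optimal. When $q\mu<M$, minimum computation forces an upload time of at least $M/(q\mu)$, and this is attained when $1/\mu$ is an integer dividing $q$. We have not determined the exact download time below the threshold for $\mu<1$, the exact region when the divisibility conditions fail, or the limits over fields of characteristic two.

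## Appendix: Proofs of Converse

Fix an achievable triplet and $\epsilon>0$. Take policies as in Definition 1 for fixed $P$, $m$, and $n\ge MN$. Let $\mathcal K_q$ be the set of the $q$ least loaded ENs, and let $\Lambda$ be their total load. Write $\mathbf H$ for all the CSI.

We use the standard MIMO bound. Given $\mathbf H$, $T$ uses of a link with $a$ transmit and $b$ receive antennas carry at most $T\min\{a,b\}(\log P+c_0)$ bits, where $c_0$ depends only on $K$, $M$, and the fading law. This follows from the Gaussian maximum-entropy bound and Jensen's inequality.

### A. Lower Bound on the NCT

**Lemma 4.** $\ \mathbb E[T^{\rm c}]/(Nm/\eta)\ge\frac{\Lambda}{q}(H_K-H_{K-q})$.

*Proof.* Measure time in units of $Nm/\eta$, so that EN $k$ finishes at rate $1/\lambda_k$. By continuity, we may assume that all loads are positive. For $0\le j<q$, let $\mathcal A_j$ be the set of ENs still running after $j$ completions, and put

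$$\rho_j=\sum_{k\in\mathcal A_j}\frac1{\lambda_k},\qquad a_j=\mathbb E\Big[\frac{K-j}{\rho_j}\Big].$$

Given $\mathcal A_j$, the next completion takes mean time $1/\rho_j$, and it is that of EN $k$ with probability $x_k=1/(\lambda_k\rho_j)$. Hence $\mathbb E[T^{\rm c}]=\sum_ja_j/(K-j)$.

The EN that finishes next has conditional mean load $\sum_kx_k\lambda_k=(K-j)/\rho_j$. Any $q$ ENs have total load at least $\Lambda$, so $\sum_ja_j\ge\Lambda$.

For $j<q-1$, convexity of $x/(1-x)$ gives

$$\mathbb E\Big[\frac1{\rho_{j+1}}\,\Big|\,\mathcal A_j\Big]=\frac1{\rho_j}\sum_{k\in\mathcal A_j}\frac{x_k}{1-x_k}\ge\frac1{\rho_j}\cdot\frac{K-j}{K-j-1}.$$

Thus $a_{j+1}\ge a_j$, a classical property of normalized spacings [16]. Both $a_j$ and $1/(K-j)$ are nondecreasing in $j$, and Chebyshev's sum inequality gives the claim. ∎

It follows that, for large $p$,

$$\Lambda\le M(\tau^{\rm c}+\epsilon)/\tau^{\rm c}_q.\tag{10}$$

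Identify the linear functional $\mathbf A\mapsto\mathbf e^T\mathbf A\mathbf x$ with $\mathbf e\otimes\mathbf x\in\mathbb F_p^m\otimes\mathbb F_p^n$. Let $\Pi_k$ be the span of the functionals computed by EN $k$. Let $\mathcal R_k$ be the row space of $\mathbf E_k$, and let $\mathcal C_k$ be the span of the columns of $\widetilde{\mathbf U}_k$ that EN $k$ uses. Then $\Pi_k\subseteq\mathcal R_k\otimes\mathcal C_k$ and $\dim\Pi_k\le\lambda_kNm$. Let $\mathcal U$ be the column space of $\mathbf U$, and put $\mathcal W=\mathbb F_p^m\otimes\mathcal U$.

Condition on $\mathbf U$ and on the uplink signals and gains. These are independent of $\mathbf A$. If $\mathcal W\not\subseteq\sum_{k\in\mathcal K_q}\Pi_k$, then some entry of $\mathbf A\mathbf U$ is uniform and independent of everything computed in $\mathcal K_q$. Decoding then succeeds with probability at most $1/p$. Moreover, $\mathbf U$ has full column rank with probability $1-o(1)$. Hence the event

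$$\mathcal E=\Big\{\dim\mathcal U=MN,\ \ \mathcal W\subseteq\sum_{k\in\mathcal K_q}\Pi_k\Big\}$$

has probability $1-o(1)$. The same argument applies to every $q$-subset of ENs. On $\mathcal E$,

$$MNm\le\sum_{k\in\mathcal K_q}\dim\Pi_k\le\Lambda Nm,\qquad\sum_{k\in\mathcal K_q}\mathcal R_k=\mathbb F_p^m,\qquad\mathcal U\subseteq\sum_{k\in\mathcal K_q}\mathcal C_k.\tag{11}$$

The first relation gives $\Lambda\ge M$, so (10) yields $\tau^{\rm c}\ge\tau^{\rm c}_q$. The second gives $q\mu\ge1$.

### B. Lower Bounds on the NULT

In this subsection, $c$ denotes a constant that may depend on $m$ but, by (10), not on $n$, $P$, or $p$.

The ENs in $\mathcal K_q$ use at most $\Lambda Nm$ columns. On $\mathcal E$, the matrix $\mathbf U$ is determined by these columns and at most $\Lambda Nm\cdot MN$ coefficients. Hence $\mathsf H(\mathbf U\mid(Y^{\rm u}_k)_{k\in\mathcal K_q},\mathbf H)\le(c+o(1))B$, and the MIMO bound gives

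$$(MNn-c-o(1))B\le T^{\rm u}\min\{M,q\}(\log P+c_0).$$

Letting $p$, $n$, and $P$ grow in turn, and then $\epsilon\to0$, proves $\tau^{\rm u}\ge\max\{1,M/q\}$.

To prove (4), let $r_k=\dim(\mathcal C_k\cap\mathcal U)$ for $k\in\mathcal K_q$. Given $\widetilde{\mathbf U}_k$, a basis of $\mathcal C_k\cap\mathcal U$ is specified by a bounded number of coefficients. At most $MN-r_k$ further vectors complete it to a basis of $\mathcal U$, and at most $(MN)^2$ coefficients then specify $\mathbf U$. Thus $\mathsf H(\mathbf U\mid Y^{\rm u}_k,\mathbf H)\le\big(n(MN-\mathbb Er_k)+c\big)B$, which gives

$$(n\,\mathbb Er_k-c)B\le T^{\rm u}(\log P+c_0).\tag{12}$$

Since $\Pi_k\cap\mathcal W\subseteq\mathcal R_k\otimes(\mathcal C_k\cap\mathcal U)$, we also have

$$\mu m\sum_{k\in\mathcal K_q}r_k\ge\sum_{k\in\mathcal K_q}\dim(\Pi_k\cap\mathcal W).\tag{13}$$

For a linear policy, $\Pi_k\subseteq\mathcal W$ for all $k$ with probability $1-o(1)$. By (11), the right side of (13) is then at least $MNm$ with probability $1-o(1)$. So some $k$ has $\mathbb Er_k\ge MN/(q\mu)-o(1)$, and (12) gives (4).

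For a general policy, on $\mathcal E$ both $\Pi_k$ and $\mathcal W$ lie in a space of dimension at most $\Lambda Nm$. Therefore $\dim(\Pi_k\cap\mathcal W)\ge\dim\Pi_k-(\Lambda-M)Nm$, and the right side of (13) is at least $\big(M-q(\Lambda-M)\big)Nm$. If $\tau^{\rm c}=\tau^{\rm c}_q$, then (10) gives $\Lambda-M\le M\epsilon/\tau^{\rm c}_q$. Applying (12) and letting $\epsilon\to0$ again gives (4).

For an uncoded policy, the last relation in (11), applied to every $q$-subset, shows that each input vector is decoded by at least $K-q+1$ ENs. Some EN therefore decodes at least $MN(K-q+1)/K$ distinct input vectors with its single antenna. Fano's inequality gives (5).

### C. Lower Bound on the NDLT

Given $\mathbf H$ and a matrix $\mathbf U$ of full column rank, $\mathbf A\mathbf U$ is uniform with entropy $MNmB$. The $M$ users decode it from the signals of $q$ transmitters. Fano's inequality and the MIMO bound give

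$$(1-o(1))MNmB\le T^{\rm d}\min\{M,q\}(\log P+c_0).$$

Hence $\tau^{\rm d}\ge\max\{1,M/q\}$, which completes the proof of Theorem 2. ∎

## References

[1] K. Li, M. Tao, J. Zhang, and O. Simeone, "Coded computing and cooperative transmission for wireless distributed matrix multiplication," arXiv:2004.14170, 2020.

[2] K. Lee, M. Lam, R. Pedarsani, D. Papailiopoulos, and K. Ramchandran, "Speeding up distributed machine learning using codes," *IEEE Trans. Inf. Theory*, 2018.

[3] J. Zhang and O. Simeone, "On model coding for distributed inference and transmission in mobile edge computing systems," arXiv:1904.05591, 2019.

[4] K. Li, M. Tao, and Z. Chen, "Exploiting computation replication for mobile edge computing: A fundamental computation-communication tradeoff study," arXiv:1903.10837, 2019.

[5] A. Frigård, S. Kumar, E. Rosnes, and A. Graell i Amat, "Rateless codes for low-latency distributed inference in mobile edge computing," arXiv:2108.07675, 2021.

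[6] R. Schlegel, S. Kumar, E. Rosnes, and A. Graell i Amat, "Privacy-preserving coded mobile edge computing for low-latency distributed inference," arXiv:2110.03545, 2021.

[7] S. Li, M. A. Maddah-Ali, and A. S. Avestimehr, "Communication-aware computing for edge processing," in *Proc. IEEE ISIT*, 2017, arXiv:1706.07523.

[8] T. Gou, S. A. Jafar, S.-W. Jeon, and S.-Y. Chung, "Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel," arXiv:1012.2350, 2010.

[9] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, 2014, arXiv:1210.2143.

[10] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[11] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," *IEEE Trans. Inf. Theory*, 2012, arXiv:1101.2182.

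[12] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom of wireless X networks," *IEEE Trans. Inf. Theory*, 2009.

[13] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Polynomial codes: An optimal design for high-dimensional coded matrix multiplication," in *Proc. NIPS*, 2017.

[14] A. M. Subramaniam, A. Heidarzadeh, and K. R. Narayanan, "Random Khatri-Rao-product codes for numerically-stable distributed matrix multiplication," in *Proc. Allerton Conf.*, 2019.

[15] Z. Jia and S. A. Jafar, "Cross subspace alignment codes for coded distributed batch computation," *IEEE Trans. Inf. Theory*, 2021.

[16] G. Pledger and F. Proschan, "Comparisons of order statistics and of spacings from heterogeneous distributions," in *Optimizing Methods in Statistics*, Academic Press, 1971.
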